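\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lc}{lc}
\newcommand\cO{{\mathcal O}}
\newcommand{\stack}[2]{\bigl(\begin{smallmatrix}#1\\ #2\end{smallmatrix}\bigr)}

\title[Rank-free bounds in the Quillen--Suslin theorem]{Idempotent matrices, generic rows,\\ and rank-free bounds in the Quillen--Suslin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 By the theorem of Quillen and Suslin, the image of an idempotent matrix over a polynomial ring is a free module. The known bounds for the degree of a basis grow with the rank of this module and are exponential in the number of variables.

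 We show that the rank can be removed. Over an infinite field, an idempotent matrix of degree $d$ in $m$ variables and of arbitrary size is diagonalized by a matrix that has, together with its inverse, degree $(2md)^{O(m)}$. If the rank is large, then the image even has a basis of polynomial degree $O(m^2d^7\log^2(2md))$.

 The main step is an effective cancellation theorem for stably free modules of large rank. It holds over every finitely generated commutative algebra, with bounds that do not depend on the equations of the algebra.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

\subsection*{Motivation}
Let $k$ be a field. Quillen (\cite{Quillen76}) and Suslin (\cite{Suslin76}) solved Serre's problem by showing that every finitely generated projective module over $S=k[x_1,\dotsc,x_m]$ is free. The effective version of the problem asks how large the degree of a basis has to be.

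Algorithms that compute a basis go back to Fitchas and Galligo (\cite{FG90}) and to Logar and Sturmfels (\cite{LS92}). The standard bound is due to Caniglia, Corti\~nas, Dan\'on, Heintz, Krick and Solern\'o (\cite{CCDHKS93}). It says that, for infinite $k$, a unimodular matrix with $p$ rows and entries of degree less than $d$ can be brought into standard form by a matrix of degree $(pd)^{O(m)}$. Cortadellas Ben\'itez, D'Andrea and Montoro make this bound explicit in \cite{CDM23}. Almeida, D'Alfonso and Solern\'o obtain bounds of a similar shape for matrices with free image in \cite{ADS99}.

All of these bounds grow with the rank, since the proofs work with minors and resultants. For a unimodular matrix, some growth is unavoidable, because its right inverses can already have large degree. An idempotent matrix is different in this respect: it describes a projective module together with the certificate that the module is projective. The known results leave the following question open.

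\begin{quote}
 \emph{Does the image of an idempotent matrix of degree $d$ over $S$ have a basis whose degree is bounded in terms of $m$ and $d$ alone?}
\end{quote}

For $m=1$, such a bound follows from the splitting of vector bundles on the projective line. For $m\geq2$, we know of no earlier bound of any size. The question is similar in spirit to Stillman's conjecture (\cite{AH20}), with the rank in place of the number of variables.

In this text, we give a positive answer for every infinite field. It turns out that a large rank is even an advantage, since the bound becomes polynomial in $m$ and $d$.

\subsection*{Setup}
From now on, $k$ is an infinite field and $m\geq1$. The \emph{degree} of a matrix over $S$ is the maximum of the total degrees of its entries.

Let $e\in S^{n\times n}$ be an idempotent matrix of rank $r$. A \emph{frame of $e$} is a pair of matrices $\alpha\in S^{n\times r}$ and $\beta\in S^{r\times n}$ with
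\[
 \alpha\beta \ = \ e \qquad\text{and}\qquad \beta\alpha \ = \ 1_r.
\]
Thus the columns of $\alpha$ are a basis of the image of $e$, and the rows of $\beta$ are the dual basis. The \emph{degree of the frame} is the larger of the degrees of $\alpha$ and $\beta$.

\begin{thmA}
 There is an absolute constant $C$ such that the following holds for every idempotent matrix $e$ over $k[x_1,\dotsc,x_m]$ of rank $r$ and of degree at most $d$, where $d\geq1$:
 \begin{enumerate}
  \item\label{A1} $e$ has a frame of degree at most $(2md)^{Cm}$;
  \item\label{A2} if $r\geq 2m$, then $e$ has a frame of degree at most $C\,m\,d^5\,r$;
  \item\label{A3} if $r\geq(2md)^{Cm}$, then $e$ has a frame of degree at most $C\,m^2d^7\log^2(2md)$.
 \end{enumerate}
\end{thmA}

\subsection*{Outline of the proof}
We first show that the image $P$ of $e$ is stably free in an economical way: there is an isomorphism $P\oplus S^N\simeq S^{r+N}$ of degree $O(d)$ with $N=O(d^2r)$ (Lemma \ref{lemma: compression} and Proposition \ref{prop: stable freeness}). This step combines a truncation of power series, as in Strassen's elimination of divisions (\cite{Strassen73}), with an explicit form of the argument on the projective line that underlies \cite{Horrocks64} and \cite{Quillen76}. It reduces the problem to the completion of an $N\times(N+r)$ matrix $a$ that has a right inverse of small degree (Corollary \ref{cor: reduction}).

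We compare both $a$ and the standard matrix $(0\ \ 1_N)$ with one and the same generic matrix, exchanging about $r/2$ rows at a time (Proposition \ref{prop: exchange}). The use of general position follows Bass' cancellation theorem (\cite{Bass64}). To control the degrees, we need to know that a matrix with a right inverse of small degree keeps this property when generic rows are added.

We prove two statements of this kind. The first one concerns constant rows and leads to part \eqref{A2} (Proposition \ref{prop: constant rows}). It rests on the Brian\c{c}on--Skoda theorem, whose use for the effective Nullstellensatz is familiar from the work of Ein and Lazarsfeld (\cite{EL99}) and of Hickel (\cite{Hickel01}). See \cite{Gotmark08} for division problems with matrices.

The second one is the main new ingredient and leads to part \eqref{A3} (Theorem \ref{thm: polynomial rows}). Its proof avoids determinants. If there is no right inverse of small degree, then a linear functional witnesses this failure. Since $S$ has polynomial growth, there is a range of degrees in which the ranks of this functional hardly change. This is the pigeonhole argument that produces F\o lner sets in groups of polynomial growth. In this range, the functional imposes more conditions on the new rows than it has parameters (Lemma \ref{lemma: conditions}), so generic rows do not admit a witness.

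Part \eqref{A1} follows from \eqref{A2} and \eqref{A3}, together with the bound of \cite{CCDHKS93} for the ranks $r<2m$ (section \ref{section: degree bounds}).

\subsection*{Remarks and examples}
Examples \ref{ex: slack} and \ref{ex: right inverse} show why two of our hypotheses are needed. Consequences for unimodular matrices and for products of matrix algebras are given in Corollaries \ref{cor: matrices} and \ref{cor: products}. Section \ref{section: concluding remarks} lists some questions that our method does not answer.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Frames and completions}
\label{section: frames}

In this section, we fix our terminology and reduce to idempotents whose size is proportional to their rank. The letters $d$, $D$ and $s$ always denote positive integers. All constants implied by the symbol $O$ are absolute.

Some of our results hold for an arbitrary nonzero quotient $A$ of $S$. We write $A_{\leq j}$ for the image of the polynomials of degree at most $j$, and we say that its elements have degree at most $j$. Note that $\dim_k A_{\leq j}\leq(j+1)^m$.

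\begin{df}
 A matrix $a\in A^{p\times n}$ is \emph{$D$-split} if it has degree at most $D$ and a right inverse of degree at most $D$. A \emph{completion of $a$} is a matrix $U\in\GL_n(A)$ with $aU=(0\ \ 1_p)$. The \emph{degree of the completion} is the larger of the degrees of $U$ and $U^{-1}$.
\end{df}

\begin{lemma}\label{lemma: compression}
 Let $e\in S^{n\times n}$ be an idempotent of rank $r$ and degree at most $d$. Then there is an idempotent $e'$ of size $(d+1)r$, rank $r$ and degree at most $3d$ with the following property: if $e'$ has a frame of degree at most $\delta$, then $e$ has a frame of degree at most $\delta+d$.
\end{lemma}

\begin{proof}
 The image of $e$ becomes free over the local ring $k[[x_1,\dotsc,x_m]]$. Hence $e=XY$ for matrices $X$ and $Y$ of power series, of respective sizes $n\times r$ and $r\times n$. Let $X_i$ and $Y_i$ be their homogeneous parts of degree $i$. Comparing the terms of degree at most $d$ gives
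 \[
  e \ = \ \sum_{i=0}^d X_i\,(Y_0+\dotsb+Y_{d-i}).
 \]
 This is a factorization $e=uv$ with $u\in S^{n\times(d+1)r}$ and $v\in S^{(d+1)r\times n}$ of degree at most $d$.

 Put $e'=veu$. Then $e'^2=e'$, $ue'v=e$ and $vue'=e'$. In particular, $e'$ has rank $r$. If $(\alpha,\beta)$ is a frame of $e'$, then $e'\alpha=\alpha$, and therefore
 \[
  (u\alpha)(\beta v) \ = \ ue'v \ = \ e \qquad\text{and}\qquad (\beta v)(u\alpha) \ = \ \beta vue'\alpha \ = \ \beta\alpha \ = \ 1_r.
 \]
 Thus $(u\alpha,\beta v)$ is a frame of $e$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Stable freeness}
\label{section: stable freeness}

In this section, we show that the image of an idempotent is stably free by means of an isomorphism whose degree is linear in $d$. We fix an idempotent $e\in S^{n\times n}$ of rank $r$ and degree at most $d$.

Let $t$ be a new variable and $g=\sum g_jt^j$ a Laurent series in $S((t^{-1}))$. Its \emph{$t$-degree} is the largest $j$ with $g_j\neq0$. We say that $g$ has \emph{weight at most $w$} if $\deg g_j+j\leq w$ whenever $g_j\neq0$. Both notions are subadditive on products, and we apply them entrywise to matrices. We write $[g]_{\geq i}$ and $[g]_{<i}$ for the sums of the terms with $j\geq i$ and $j<i$, respectively.

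The series whose $t$-degree and weight are at most $0$ form a ring $\cO$. The constant term of such a series lies in $k$. If it is nonzero, then the series is a unit of $\cO$.

\begin{lemma}\label{lemma: trivialization at infinity}
 There are $\lambda\in k^m$, $\mu\in\cO^{n\times r}$ and $\nu\in\cO^{r\times n}$ such that the idempotent $E=e(x+t\lambda)$ satisfies
 \[
  \nu\mu \ = \ 1_r, \qquad E\mu \ = \ \mu \qquad\text{and}\qquad \mu\nu E \ = \ E.
 \]
\end{lemma}

\begin{proof}
 Let $R=k[y_0,\dotsc,y_m]$ and $\tilde e=y_0^d\,e(y_1/y_0,\dotsc,y_m/y_0)\in R^{n\times n}$. The image of the endomorphism $y_0^d-\tilde e$ of $R^n$ is torsion free of rank $n-r$. It is therefore free at the generic point of the hyperplane $y_0=0$. Since $k$ is infinite, it is also free at some point $z=(0,\lambda)$ with $\lambda\in k^m$. Consequently, the kernel of $y_0^d-\tilde e$ over the local ring $R_z$ is a free direct summand of $R_z^n$ of rank $r$.

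 Let the columns of $\mu$ be a basis of this kernel, and let $\nu$ be a left inverse of $\mu$. Then $\tilde e\mu=y_0^d\mu$. Since $\tilde e^2=y_0^d\tilde e$, the columns of $\tilde e$ lie in the kernel, and so $\mu\nu\tilde e=\tilde e$.

 The homomorphism $R\to\cO$ with $y_0\mapsto t^{-1}$ and $y_i\mapsto\lambda_i+x_it^{-1}$ sends a polynomial $g$ to a series with constant term $g(z)$. Hence it extends to $R_z$. It sends $\tilde e$ to $t^{-d}E$, so the images of $\mu$ and $\nu$ satisfy the required equations.
\end{proof}

\begin{prop}\label{prop: stable freeness}
 Let $N=dn$. There are matrices $\Phi$ and $\Psi$ over $S$ of degree at most $4d$ such that $\Phi\Psi=1_{r+N}$ and $\Psi\Phi=e\oplus1_N$.
\end{prop}

\begin{proof}
 Let $E$, $\mu$ and $\nu$ be as in Lemma \ref{lemma: trivialization at infinity}. Both the $t$-degree and the weight of $E$ are at most $d$. Let $P=eS^n$, and consider the following $S$-submodules of $S[t]^n$:
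 \begin{align*}
  F \ &= \ \{\,v \mid v\text{ has $t$-degree less than }d\,\},\\
  M \ &= \ \{\,v \mid Ev=v\text{ and $v$ has $t$-degree at most }d\,\},\\
  T \ &= \ M\cap F.
 \end{align*}
 We identify $F$ with $S^N$ by means of its monomial basis. For $c\in S[t]^r$, we put $\sigma(c)=E[\mu c]_{\geq0}$. This is a vector in $S[t]^n$ that is fixed by $E$. Since $E\mu=\mu$, we have that
 \begin{equation}\label{eq: sigma}
  \mu c-\sigma(c) \ = \ E[\mu c]_{<0} \quad\text{has $t$-degree less than $d$.}
 \end{equation}

 We first show that $T$ is a direct summand of $F$. For $w\in F$, define
 \[
  \rho(w) \ = \ Ew-\sigma(c) \qquad\text{where}\qquad c \ = \ [\nu Ew]_{\geq d}.
 \]
 Since $Ew=\mu\nu Ew$, we have $\rho(w)=\mu[\nu Ew]_{<d}+(\mu c-\sigma(c))$. By \eqref{eq: sigma}, this has $t$-degree less than $d$, so $\rho(w)\in T$. If $w\in T$, then $c=0$ and $\rho(w)=w$. Thus $\rho$ is an $S$-linear projection of $F$ onto $T$.

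 Next we decompose $M$ in two ways. Evaluation at $t=0$ is a map $M\to P$, which we write as $v\mapsto v(0)$. It has the section $p\mapsto Ep$ and the kernel $tT$. This gives an isomorphism $P\oplus T\to M$ with $(p,w)\mapsto Ep+tw$.

 On the other hand, let $\lc(v)\in S^r$ be the coefficient of $t^d$ in $\nu v$. By \eqref{eq: sigma}, the map $\lc:M\to S^r$ has the section $c\mapsto\sigma(t^dc)$. Its kernel is $T$, because $v=\mu\nu v$ for $v\in M$. This gives an isomorphism $S^r\oplus T\to M$ with $(c,w)\mapsto\sigma(t^dc)+w$.

 We obtain $P\oplus T\simeq S^r\oplus T$. Adding the identity of $\ker\rho$ yields $P\oplus F\simeq S^r\oplus F$. Composing with the projection $e:S^n\to P$ and with the inclusion $P\subset S^n$, respectively, we obtain maps $\Phi:S^n\oplus F\to S^r\oplus F$ and $\Psi:S^r\oplus F\to S^n\oplus F$ with $\Phi\Psi=1$ and $\Psi\Phi=e\oplus1$. Explicitly,
 \begin{align*}
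  \Phi(p,w) &= \bigl(\lc(v),\ v-\sigma(t^d\lc(v))+w-\rho(w)\bigr) &&\text{for } v=Eep+t\rho(w),\\
  \Psi(c,w) &= \bigl(v(0),\ t^{-1}(v-Ev(0))+w-\rho(w)\bigr)        &&\text{for } v=\sigma(t^dc)+\rho(w).
 \end{align*}

 It remains to bound the degrees. The map $\sigma$ raises weights by at most $d$, and $\rho$ raises them by at most $2d$. The basis vectors of $S^n$ and $S^r$ have weight $0$, and those of $F$ have weight at most $d-1$. If we insert a basis vector into either formula, then $v$ has weight at most $3d$ and the result has weight at most $4d$. Hence all of its coordinates have degree at most $4d$.
\end{proof}

\begin{cor}\label{cor: reduction}
 Assume that $r\geq1$, and put $s=3d(d+1)$, $N=sr$ and $D=12d$. There is a $D$-split matrix $a\in S^{N\times(N+r)}$ with the following property: if $a$ has a completion of degree at most $\delta$, then $e$ has a frame of degree at most $\delta+13d$.
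\end{cor}

\begin{proof}
 We apply Proposition \ref{prop: stable freeness} to the idempotent $e'$ from Lemma \ref{lemma: compression}, with $3d$ in place of $d$. Write $\Phi=(\Phi_1\ \ b)$ and $\Psi=\stack{\Psi_1}{a}$, where $b$ has $N$ columns and $a$ has $N$ rows. Then
 \[
  \Psi_1\Phi_1=e', \qquad a\Phi_1=0, \qquad ab=1_N \qquad\text{and}\qquad \Phi_1\Psi_1+ba=1_{N+r}.
 \]
 In particular, $a$ is $D$-split.

 Let $U=(U_1\ \ U_2)$ be a completion of $a$, where $U_1$ has $r$ columns. Then $U^{-1}$ is of the form $\stack{V}{a}$, so $VU_1=1_r$, $aU_1=0$ and $U_1V+U_2a=1$. It follows that
 \[
  (\Psi_1U_1)(V\Phi_1)=\Psi_1(1-U_2a)\Phi_1=e' \quad\text{and}\quad (V\Phi_1)(\Psi_1U_1)=V(1-ba)U_1=1_r.
 \]
 Thus $e'$ has a frame of degree at most $\delta+12d$, and Lemma \ref{lemma: compression} finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

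\section{Exchange of rows}
\label{section: exchange}

In this section, we reduce the construction of completions to the construction of right inverses. Let $A$ be a nonzero quotient of $S$.

We say that a property holds for a \emph{generic} element of a finite dimensional $k$-vector space if it holds outside the zero set of a nonzero polynomial with coefficients in an algebraic closure $\bar k$. Since $k$ is infinite, finitely many generic properties can be satisfied at the same time.

\begin{lemma}\label{lemma: exchange}
 Consider a $\delta$-split matrix over $A$ whose rows are divided into three blocks $G$, $X$ and $Y$, where $X$ and $Y$ have the same size. Then there is a matrix $U$ of degree at most $2\delta$ with $U^2=1$, $GU=G$ and $XU=Y$.
\end{lemma}

\begin{proof}
 Choose a right inverse of degree at most $\delta$, and let $X'$ and $Y'$ be its blocks of columns that correspond to $X$ and $Y$. Put $Z=(X'-Y')(X-Y)$. Then $GZ=0$, $XZ=X-Y$ and $Z^2=2Z$. Hence $U=1-Z$ is as required.
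\end{proof}

\begin{prop}\label{prop: exchange}
 Let $r\geq2$, $1\leq N\leq sr$ and $n=N+r$. Assume that the integers $K\geq0$ and $\delta\geq1$ satisfy the following condition.
 \begin{itemize}
  \item[$(\ast)$] Whenever $p,q\geq1$ satisfy $p+q\leq n-r/2$ and $a'\in A^{p\times n}$ is $D$-split, the matrix $\stack{\Theta}{a'}$ is $\delta$-split for a generic $\Theta\in A_{\leq K}^{q\times n}$.
 \end{itemize}
 Then every $D$-split matrix $a\in A^{N\times n}$ has a completion of degree at most $12s\delta$.
\end{prop}

\begin{proof}
 Since $\lfloor r/2\rfloor\geq r/3$, we can divide $\{1,\dotsc,N\}$ into $c\leq3s$ consecutive nonempty blocks with at most $r/2$ elements each. Let $a_1,\dotsc,a_c$ be the corresponding blocks of rows of $a$. For $\Theta\in A_{\leq K}^{N\times n}$, we define $\Theta_1,\dotsc,\Theta_c$ in the same way.

 For $1\leq i\leq c$, let $H_i$ be the matrix with the blocks of rows
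 \[
  \Theta_1,\dotsc,\Theta_i,\ a_i,\dotsc,a_c.
 \]
 It has at most $N+r/2=n-r/2$ rows. Every set of rows of $a$ forms a $D$-split matrix. By $(\ast)$, all $H_i$ are therefore $\delta$-split if $\Theta$ is generic.

 Let $G_i$ be the matrix with the blocks of rows $\Theta_1,\dotsc,\Theta_i,a_{i+1},\dotsc,a_c$, so that $G_0=a$ and $G_c=\Theta$. Lemma \ref{lemma: exchange}, applied to $H_i$ with $X=a_i$ and $Y=\Theta_i$, provides a matrix $U_i$ of degree at most $2\delta$ with $U_i^2=1$ and $G_{i-1}U_i=G_i$. Thus $aU_1\dotsb U_c=\Theta$.

 The same argument applies to the $D$-split matrix $(0\ \ 1_N)$. If $\Theta$ is generic for both matrices, then we obtain
 \[
  a\,U_1\dotsb U_c \ = \ \Theta \ = \ (0\ \ 1_N)\,U_1'\dotsb U_c'.
 \]
 Hence $U_1\dotsb U_cU_c'\dotsb U_1'$ is a completion of $a$. Its inverse is the product of the same factors in reverse order. Both have degree at most $4c\delta\leq12s\delta$.
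\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generic constant rows}
\label{section: constant rows}

In this section, we verify condition $(\ast)$ for $A=S$ and $K=0$, with a bound $\delta$ that is linear in the number of rows. We use the Brian\c{c}on--Skoda theorem in the form proven by Lipman and Sathaye in \cite{LS81}: if $J$ is an ideal of a regular ring that is generated by $l$ elements, then $J$ contains the integral closure of $J^l$.

\begin{prop}\label{prop: constant rows}
 Let $p,q\geq1$ with $p+q\leq n-m$, and let $a\in S^{p\times n}$ be $D$-split. Then $H=\stack{\Theta}{a}$ is $2(m+1)pD$-split for a generic $\Theta\in k^{q\times n}$.
\end{prop}

\begin{proof}
 Let $b$ be a right inverse of $a$ of degree at most $D$. Let $\tilde a$ and $\tilde b$ be their homogenizations of degree $D$ over $R=k[y_0,\dotsc,y_m]$, so that $\tilde a\tilde b=y_0^{2D}1_p$. The maximal minors of $\tilde a$ are forms of degree $pD$. By the Cauchy--Binet formula, the ideal $I$ that they generate contains $y_0^{2pD}$.

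 Let $B$ be the $k$-subalgebra of $R$ generated by these minors, graded so that they have degree $1$. Then $Z=\Proj B$ is a closed subvariety of the Grassmannian of $p$-planes in $n$-space, and $\dim Z\leq m$. For a point $W\in Z(\bar k)$, the matrices $\Theta$ whose rows are linearly dependent modulo $W$ form a subvariety of codimension $n-p-q+1>m$. Therefore the rows of a generic $\Theta$ are linearly independent modulo every $W\in Z(\bar k)$. We fix such a $\Theta$.

 By Laplace expansion, the maximal minors of $\stack{\Theta}{\tilde a}$ are elements of degree $1$ in $B$. By the choice of $\Theta$, they have no common zero on $Z$. Since $k$ is infinite, there are $m+1$ linear combinations $g_0,\dotsc,g_m$ of these minors without a common zero on $Z$. Then $B$ is finite over $k[g_0,\dotsc,g_m]$. Hence every maximal minor of $\tilde a$ satisfies a homogeneous monic equation over this subalgebra, and $I$ is contained in the integral closure of the ideal $J=(g_0,\dotsc,g_m)$ of $R$. The Brian\c{c}on--Skoda theorem yields
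 \[
  y_0^{2(m+1)pD} \ \in \ I^{m+1} \ \subset \ J.
 \]

 We express this power of $y_0$ in terms of the $g_i$ with homogeneous coefficients and put $y_0=1$. This gives an identity $1=\sum_\gamma c_\gamma\det H_\gamma$, where $H_\gamma$ ranges over the maximal square submatrices of $H$ and $\deg c_\gamma\leq2(m+1)pD-pD$. Let $H'_\gamma$ be the adjugate of $H_\gamma$, filled up with zero rows so that $HH'_\gamma=(\det H_\gamma)1_{p+q}$. It has degree at most $pD$. Thus $\sum_\gamma c_\gamma H'_\gamma$ is a right inverse of $H$ of the required degree.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ranks of linear functionals}
\label{section: functionals}

In this section, we prove the estimate from linear algebra that replaces the use of minors. Let $A$ be a nonzero quotient of $S$.

We fix $D$ and a real number $0<\eta\leq1$. Let $\kappa$ be the least positive integer with
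\begin{equation}\label{eq: kappa}
 (1+\eta)^\kappa \ \geq \ 2(\kappa D+1)^m,
\end{equation}
and put $K=\kappa D$ and $W=2K+2D$. Let $\iota$ be the least positive integer with
\begin{equation}\label{eq: iota}
 (1+\eta)^\iota \ \geq \ (\iota W+1)^m,
\end{equation}
and put $L=\iota W$. These numbers depend only on $m$, $D$ and $\eta$. Since $\log(1+\eta)\geq\eta/2$, both $\kappa$ and $\iota$ are $O\bigl(\eta^{-1}m\log(2mD/\eta)\bigr)$. Therefore
\begin{equation}\label{eq: size of L}
 L \ = \ O\bigl(\eta^{-2}m^2D\log^2(2mD/\eta)\bigr).
\end{equation}

Let $\ell\geq0$, and let $\psi:A_{\leq\ell+W}^q\to k$ be a $k$-linear functional. For $i+j\leq\ell+W$, we define $h(i,j)$ as the rank of the bilinear form
\[
 A_{\leq i}^q\times A_{\leq j} \ \longrightarrow \ k, \qquad (v,g) \ \longmapsto \ \psi(gv),
\]
and we put $\tau(j)=h(0,j)$. The function $h$ is nondecreasing in both arguments. For a fixed monomial $z$ of degree at most $i$, the functionals $g\mapsto\psi(gzv)$ on $A_{\leq j}$ with $v\in k^q$ form a space of dimension at most $\tau(i+j)$. Summing over all $z$ gives
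\begin{equation}\label{eq: growth}
 h(i,j) \ \leq \ (i+1)^m\,\tau(i+j).
\end{equation}
We say that $\psi$ is \emph{slow} if $\tau(\ell+W)\leq(1+\eta)\,\tau(\ell)$.

\begin{lemma}\label{lemma: conditions}
 Let $a\in A^{p\times n}$ and $b\in A^{n\times p}$ have degree at most $D$, and put $f=1_n-ba$. Let $\psi:A^q_{\leq\ell+W}\to k$ be slow. Then the linear conditions
 \begin{equation}\label{eq: conditions}
  \psi(\Theta fg) \ = \ 0 \qquad\text{for all }g\in A^n_{\leq\ell+K}
 \end{equation}
 on $\Theta\in A_{\leq K}^{q\times n}$ define a subspace of codimension at least $\bigl((1-\eta)n-p\bigr)\,\tau(\ell+W)$.
\end{lemma}

\begin{proof}
 Note that $\Theta fg$ has degree at most $\ell+W$, so the conditions make sense. We may assume that $(1-\eta)n>p$, which implies that $n>(1+\eta)p$.

 Put $h_u=h(uD,\ell+uD)$ for $u=0,\dotsc,\kappa$, so that $h_0=\tau(\ell)$. By \eqref{eq: growth}, the slowness of $\psi$ and \eqref{eq: kappa}, we have
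 \[
  h_\kappa \ \leq \ (K+1)^m\,\tau(\ell+2K) \ \leq \ 2(K+1)^m\,h_0 \ \leq \ (1+\eta)^\kappa\,h_0.
 \]
 Hence there is a $u<\kappa$ with $h_{u+1}\leq(1+\eta)h_u$. Put $i=uD$ and $j=\ell+uD$.

 For a $q\times n$ matrix $\Xi$ of degree at most $i+2D$, we write $[\Xi]$ for the functional $g\mapsto\psi(\Xi g)$ on $A_{\leq j}^n$. Let $\Theta$ range over $A_{\leq i}^{q\times n}$, and consider the identity
 \[
  [\Theta] \ = \ [\Theta f]+[(\Theta b)a].
 \]
 Since the $n$ columns of $\Theta$ vary independently, the functionals $[\Theta]$ form a space of dimension $n\,h(i,j)=nh_u$. The functional $[(\Theta b)a]$ is the composition of $a:A^n_{\leq j}\to A^p_{\leq j+D}$ with $g\mapsto\psi(\Theta bg)$, and $\Theta b$ has $p$ columns of degree at most $i+D$. These functionals therefore form a space of dimension at most $p\,h(i+D,j+D)=ph_{u+1}$. We conclude that the linear map $\Theta\mapsto[\Theta f]$ has rank at least
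 \[
  nh_u-ph_{u+1} \ \geq \ \bigl(n-(1+\eta)p\bigr)\,h_0 \ \geq \ \Bigl(\frac n{1+\eta}-p\Bigr)\,\tau(\ell+W).
 \]
 Since $i\leq K$ and $j\leq\ell+K$, the system \eqref{eq: conditions} has at least this rank. The claim follows from $1/(1+\eta)\geq1-\eta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generic polynomial rows}
\label{section: polynomial rows}

We are now prepared to verify condition $(\ast)$ with a bound $\delta$ that is independent of the size of the matrices. We keep the notation of section \ref{section: functionals}.

\begin{thm}\label{thm: polynomial rows}
 Let $p\geq0$ and $q\geq1$, and let $a\in A^{p\times n}$ be $D$-split. If
 \begin{equation}\label{eq: slack}
  p+q+(L+1)^m \ < \ (1-\eta)\,n,
 \end{equation}
 then $\stack{\Theta}{a}$ is $2L$-split for a generic $\Theta\in A_{\leq K}^{q\times n}$.
\end{thm}

\begin{proof}
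 Let $b$ be a right inverse of $a$ of degree at most $D$, and put $f=1-ba$. We call $\Theta$ \emph{good} if there is a $Y\in A^{n\times q}_{\leq L}$ with $\Theta fY=1_q$, and \emph{bad} otherwise. If $\Theta$ is good, then $af=0$ shows that
 \[
  \bigl(\,fY\quad b-fY\Theta b\,\bigr)
 \]
 is a right inverse of $\stack{\Theta}{a}$. Both matrices have degree at most $L+K+3D\leq2L$. It is thus enough to show that the bad matrices are not Zariski dense in $V=A_{\leq K}^{q\times n}$. The equation for $Y$ is linear, so its solvability is not affected by field extensions. We may therefore assume that $k$ is algebraically closed.

 Let $\Theta$ be bad. Then some standard basis vector of $A^q$ does not lie in the subspace $\Theta fA^n_{\leq L}$. Choose a functional $\varphi:A^q\to k$ that vanishes on this subspace, but not on that vector, and define the ranks $\tau(j)$ for $\varphi$ as before. Then $\tau(0)\geq1$, and by \eqref{eq: iota},
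 \[
  \tau(\iota W) \ \leq \ \dim A_{\leq L} \ \leq \ (1+\eta)^\iota.
 \]
 Hence there is an $\ell\in\{0,W,\dotsc,(\iota-1)W\}$ with $\tau(\ell+W)\leq(1+\eta)\tau(\ell)$. The restriction $\psi$ of $\varphi$ to $A^q_{\leq\ell+W}$ is nonzero and slow. Since $\ell+K\leq L$, the pair $(\psi,\Theta)$ satisfies \eqref{eq: conditions}.

 For $\ell$ as above and $1\leq t\leq q$, let $X_{\ell,t}$ be the set of all pairs $(\psi,\Theta)$ that satisfy \eqref{eq: conditions}, where $\Theta\in V$ and $\psi$ is a slow functional on $A^q_{\leq\ell+W}$ with $\tau(\ell+W)=t$. These are finitely many constructible sets, and we have seen that their images in $V$ contain all bad matrices.

 We estimate the dimension of $X_{\ell,t}$. A functional $\psi$ with $\tau(\ell+W)=t$ is the same as a bilinear form of rank $t$ on $k^q\times A_{\leq\ell+W}$. Since $\ell+W\leq L$, these forms constitute a variety of dimension at most $t\bigl(q+(L+1)^m\bigr)$. By Lemma \ref{lemma: conditions}, the fibre of $X_{\ell,t}$ over a slow $\psi$ has codimension at least $t\bigl((1-\eta)n-p\bigr)$ in $V$. Using \eqref{eq: slack}, we find that
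 \[
  \dim X_{\ell,t} \ \leq \ \dim V+t\bigl(p+q+(L+1)^m-(1-\eta)n\bigr) \ < \ \dim V.
 \]
 This shows that the bad matrices lie in a proper closed subset of $V$.
\end{proof}

\begin{ex}\label{ex: slack}
 The inequality $p+q\leq n-m$ from Proposition \ref{prop: constant rows} does not suffice for a bound that is independent of the size. Let $A=k[x]$, $p=0$ and $n=q+1$, and let $\Theta$ be generic of degree $K\geq1$. Then the homogenized maximal minors of $\Theta$ have no common zero on the projective line. Indeed, this condition is open, and it holds for the matrix with $x^K$ on the diagonal and $-1$ above it. The kernel of $\Theta$ is therefore generated by the vector of signed minors, which has degree $qK$.

 If $b$ is a right inverse of $\Theta$, then $1-b\Theta$ is nonzero and its columns lie in this kernel. Thus $\Theta$ is not $\delta$-split for any $\delta<qK/2$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

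\section{The degree bounds}
\label{section: degree bounds}

In this section, we assemble the previous results. We begin with the effective cancellation theorem for stably free modules.

\begin{thm}\label{thm: cancellation}
 There is an absolute constant $C_0$ with the following property. Let $A$ be a nonzero quotient of $S$, let $1\leq N\leq sr$, and let $a\in A^{N\times(N+r)}$ be $D$-split.
 \begin{enumerate}
  \item\label{B1} If $A=S$ and $r\geq2m$, then $a$ has a completion of degree at most $C_0\,s^2mDr$.
  \item\label{B2} If $r\geq(2smD)^{C_0m}$, then $a$ has a completion of degree at most
  \[
   C_0\,s^3m^2D\log^2(2smD).
  \]
 \end{enumerate}
\end{thm}

\begin{proof}
 Put $n=N+r$, so that $n\leq(s+1)r$. In both cases, we verify condition $(\ast)$ of Proposition \ref{prop: exchange}. Let $p+q\leq n-r/2$.

 In case \eqref{B1}, we have $p+q\leq n-m$. By Proposition \ref{prop: constant rows}, condition $(\ast)$ holds for $K=0$ and $\delta=2(m+1)nD$. This gives a completion of degree at most $24s(s+1)(m+1)Dr$.

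 In case \eqref{B2}, we put $\eta=1/(4s+4)$ and define $K$ and $L$ as in section \ref{section: functionals}. By \eqref{eq: size of L}, we have $L=O\bigl(s^2m^2D\log^2(2smD)\bigr)$. If $C_0$ is large enough, then the hypothesis implies that $r>4(L+1)^m$. Since $\eta n\leq r/4$, we obtain
 \[
  p+q+(L+1)^m \ < \ n-r/4 \ \leq \ (1-\eta)\,n.
 \]
 By Theorem \ref{thm: polynomial rows}, condition $(\ast)$ holds for $\delta=2L$. This gives a completion of degree at most $24sL$.
\end{proof}

For small ranks, we rely on the following result, which is \cite[Thm.\ 3.1]{CCDHKS93}.

\begin{thm}\label{thm: classical bound}
 If $a\in S^{N\times n}$ has degree at most $D$ and admits a right inverse, then there is a $U\in\GL_n(S)$ of degree $\bigl(N(D+1)\bigr)^{O(m)}$ with $aU=(1_N\ \ 0)$.
\end{thm}

\begin{proof}[Proof of Theorem A]
 We may assume that $r\geq1$. By Corollary \ref{cor: reduction}, it suffices to bound the degree of a completion of a $D$-split matrix $a\in S^{N\times(N+r)}$, where $N=sr$, $s=3d(d+1)\leq6d^2$ and $D=12d$. For these values, the two parts of Theorem \ref{thm: cancellation} give \eqref{A2} and \eqref{A3} with some absolute constant $C_1$ in place of $C$.

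 We turn to \eqref{A1}. If $r\geq(2md)^{C_1m}$, then it follows from \eqref{A3}. If $2m\leq r<(2md)^{C_1m}$, then \eqref{A2} provides a frame of degree $(2md)^{O(m)}$. If $r<2m$, then $N+r\leq14md^2$. After a permutation of the columns, Theorem \ref{thm: classical bound} provides a matrix $U$ of degree $(2md)^{O(m)}$ with $aU=(0\ \ 1_N)$. By Cramer's rule, $\deg U^{-1}\leq(N+r)\deg U$, which is $(2md)^{O(m)}$ as well.

 All three statements remain true if the constant is enlarged, so one constant $C$ serves for all of them.
\end{proof}

\begin{cor}\label{cor: matrices}
 The following holds for matrices over $S$ of arbitrary size.
 \begin{enumerate}
  \item\label{C1} For every idempotent $e$ of degree at most $d$, there is an invertible matrix $U$ such that $U^{-1}eU$ is diagonal and both $U$ and $U^{-1}$ have degree at most $(2md)^{Cm}$.
  \item\label{C2} Every $d$-split matrix has a completion of degree at most $(4md)^{Cm}$.
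 \end{enumerate}
\end{cor}

\begin{proof}
 For \eqref{C1}, let $(\alpha,\beta)$ and $(\alpha',\beta')$ be frames of $e$ and $1-e$ as in Theorem A. Then $U=(\alpha\ \ \alpha')$ has the inverse $\stack{\beta}{\beta'}$, and $U^{-1}eU=1_r\oplus0$.

 For \eqref{C2}, let $a$ and $b$ have degree at most $d$ with $ab=1$. Let $(\alpha,\beta)$ be a frame as in Theorem A of the idempotent $1-ba$, whose degree is at most $2d$. Then $U=(\alpha\ \ b)$ has the inverse $\stack{\beta}{a}$ and is therefore a completion of $a$.
\end{proof}

\begin{ex}\label{ex: right inverse}
 In part \eqref{C2}, it is not enough to bound the degree of the matrix itself. The $p\times(p+1)$ matrix with $x_1$ on the diagonal and $-1$ above it has degree $1$ and admits a right inverse. Its kernel is generated by the column with the entries $1,x_1,\dotsc,x_1^p$, so every completion has degree at least $p$. By Corollary \ref{cor: matrices}, such a growth with the number of rows can occur only if it occurs already for the right inverses.
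\end{ex}

The existence of a rank-free bound can be rephrased as a Quillen--Suslin theorem for certain coefficient rings that are neither commutative nor noetherian.

\begin{cor}\label{cor: products}
 Let $\Lambda=\prod_{i\in I}\Mat_{n_i}(k)$ be any product of matrix algebras. Then every finitely generated projective $\Lambda[x_1,\dotsc,x_m]$-module is extended from $\Lambda$.
\end{cor}

\begin{proof}
 An $l\times l$ matrix over $\Lambda[x_1,\dotsc,x_m]$ is the same as a family of $ln_i\times ln_i$ matrices over $S$ whose degrees are bounded independently of $i$. Let $e=(e_i)$ be an idempotent. Corollary \ref{cor: matrices} provides matrices $U_i$ that make the $e_i$ constant, and the degrees of the $U_i^{\pm1}$ are bounded. Thus $U=(U_i)$ lies in $\GL_l(\Lambda[x_1,\dotsc,x_m])$, and $U^{-1}eU$ has entries in $\Lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

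\section{Concluding remarks}
\label{section: concluding remarks}

\subsection{} We do not claim that the exponents in Theorem A are optimal. In particular, we do not know whether a bound that is polynomial in $m$ and $d$ holds for all ranks. The threshold in part \eqref{A3} comes from the term $(L+1)^m$ in \eqref{eq: slack}, which counts the parameters of a functional. If this term could be replaced by a polynomial in $m$ and $L$, then parts \eqref{A2} and \eqref{A3} would combine to such a bound for all $r\geq2m$.

\subsection{} Our generic choices require an infinite field. For a finite field, Theorem A yields frames over the algebraic closure, and we do not know whether the same bounds hold over the field itself.

\subsection{} Part \eqref{B2} of Theorem \ref{thm: cancellation} applies to every finitely generated commutative $k$-algebra, and in particular to Laurent polynomial rings. Proposition \ref{prop: stable freeness}, however, uses the translations $x\mapsto x+t\lambda$ of affine space. An extension of part \eqref{A3} to Laurent polynomial rings along these lines would need a substitute for this step.

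%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
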